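# Rotations and quartic integrals of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all analytic potentials $U(|x|^2,|y|^2)$ in $\mathbb E^{n_1}\oplus\mathbb E^{n_2}$, $n_1,n_2\ge2$, for which the natural Hamiltonian has an additional rotationally invariant integral of order at most four in momenta. No ansatz is imposed on the potential or on the integral. The list consists of the separable potentials, the five families presented by Tsiganov, and two further families together with their mirror images. Quartic integrals for the two further families are given explicitly.

## 1. Introduction

Consider a natural Hamiltonian in $\mathbb E^n=\mathbb E^{n_1}\oplus\mathbb E^{n_2}$,
$$H=\sum_{i=1}^n p_i^2+U(|x|^2,|y|^2),\qquad q=(x,y).$$
It is invariant under $O(n_1)\times O(n_2)$. Rotations supply $n-2$ commuting integrals, so one more invariant integral $G$ makes the system Liouville integrable. We ask for which $U$ such an integral exists.

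In 1983 Fordy and Kulish related a class of invariant quartic potentials to Hermitian symmetric spaces [3]. In 1985–1986 Dorizzi, Grammaticos, Hietarinta, Ramani and their coauthor Schwarz extended integrable planar potentials to higher dimensions by rotation [4, 5]. In 2023 Tsiganov treated these systems uniformly in invariant variables [1]. Using two particular ansätze for a quartic integral, he obtained five families $H_I,\dots,H_V$ with polynomial and rational terms.

The classifications of quartic integrals known to us impose further restrictions. They assume a homogeneous polynomial potential [7], or superintegrability with separation of variables [8]. Multi-parameter families have also been constructed from special solutions of the determining equations [9, 10].

Here we solve the problem of [1] without such restrictions. We use the invariant variables of [1] and the direct method [6]. The main step reduces the determining equations to a linear system that is covariant under affine transformations of the plane $(|x|^2,|y|^2)$, together with one scalar condition. The linear system can then be integrated in closed form.

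## 2. Invariant systems with a quartic integral

### 2.1. Invariant variables

Put
$$X=|x|^2,\quad Y=|y|^2,\quad \dot X=2x\cdot p_x,\quad \dot Y=2y\cdot p_y,\quad T_1=|p_x|^2,\quad T_2=|p_y|^2,$$
and
$$R=X+Y,\quad S=X-Y,\quad \mathcal E=X\partial_X+Y\partial_Y,\quad \sigma=X\,dY-Y\,dX.$$
The variables of [1] are $Q_1=R$, $Q_2=S$, $P_{1,2}=T_1\pm T_2$ and $\{P_1,Q_{1,2}\}=-2(\dot X\pm\dot Y)$. Every realization of its bivector $\Pi$ has this form, because the condition $\{P_1,Q_1\}=\{P_2,Q_2\}$ says that the matrix of $Q_2$ has eigenvalues $\pm1$.

The flow of $H/2$ is
$$\ddot X=2T_1-2XU_X,\quad \ddot Y=2T_2-2YU_Y,\quad \dot T_1=-U_X\dot X,\quad \dot T_2=-U_Y\dot Y. \tag{2.1}$$
We also need
$$\alpha=XT_1-\tfrac14\dot X^2,\qquad \beta=YT_2-\tfrac14\dot Y^2,\qquad m=XT_2+YT_1-\tfrac12\dot X\dot Y .$$
The functions $\alpha,\beta$ are the Casimir functions.

An *integral* is a constant of motion of (2.1) that is polynomial in $\dot X,\dot Y$ (order one) and $T_1,T_2$ (order two), with coefficients analytic in $X,Y$. For $n_1,n_2\ge 2$ these are exactly the invariant integrals polynomial in momenta. An integral is *trivial* if it is a polynomial in $H,\alpha,\beta$. We work locally and allow complex constants.

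The terms $a_0+a_3/X+a_4/Y$ in $U$ are called *inessential*. They are added to any solution by the substitution $T_1\to T_1+a_3/X$, $T_2\to T_2+a_4/Y$, which preserves the form of (2.1).

### 2.2. The list of integrable systems

Define
$$f=U_{XY},\qquad g=(\mathcal E+2)(U_X-U_Y).$$

**Proposition 1 (main result).** *The Hamiltonian $H=T_1+T_2+U(X,Y)$ has a nontrivial integral of order at most four if and only if one of the following holds.*

*(a) The functions $f$ and $g$ are linearly dependent over the constants.*

*(b) Up to inessential terms and the exchange $X\leftrightarrow Y$, the potential is one of*
$$\begin{aligned}
U_I&=a_1(X^2+6XY+Y^2)+a_2(X+Y),\\
U_{II}&=a_1(8X^2+6XY+Y^2)+a_2(4X+Y)+\frac{a_5}{Y^3},\\
U_V&=a_1(16X^2+12XY+Y^2)+a_2(4X+Y)+a_5\frac{4X+Y}{Y^3},\\
U_{VI}&=a(X+Y)+b\,\frac{4X+Y}{Y^3},\\
U_{VII}&=a(4X+Y)+\frac{b(2X+Y)+c}{\sqrt{X+Y}} .
\end{aligned}$$
*In case (a) there is a nontrivial quadratic integral. If (a) fails, there is no nontrivial integral of order less than four.*

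Case (a) is the Bertrand–Darboux condition [6] for separation in Cartesian ($f=0$), polar ($g=0$) or elliptic coordinates on the plane $(|x|,|y|)$. Only the Cartesian case is recorded in [1].

The potentials $U_I,U_{II},U_V$ and their mirror images are the five families of [1]. The potentials $U_{VI},U_{VII}$ are absent there. With $N=2XT_2-\frac12\dot X\dot Y$, their integrals are
$$G_{VI}=(T_2+aY)(m+\beta)+\zeta N+X\zeta^2+b\left(\frac{4\alpha}{Y^2}+\frac{(4X+Y)\beta}{Y^3}+\frac{4aXR}{Y^2}\right),\qquad \zeta=\frac{2b(2X+Y)}{Y^3},$$
$$G_{VII}=T_2(m+\alpha+\beta)+\eta N+X\eta^2+aY\alpha+U_{VII}\,\beta,\qquad \eta=\frac{c-bY}{2\sqrt R}-aY .$$
Both formulas can be checked by differentiating along (2.1). Condition (a) fails for $U_{VI}$ when $b\ne0$, and for $U_{VII}$ when $b\neq0$ or $ac\ne0$.

The proof occupies the rest of this section and Sections 3 and 4. Letters denoting constants are local to each argument, and $\simeq$ means equality of leading terms.

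### 2.3. Determining equations

For a polynomial $\phi(X,Y)$ of degree at most two, taken modulo constants, put
$$I_\phi=\phi_X(0)T_1+\phi_Y(0)T_2+\phi_{XX}\alpha+\phi_{YY}\beta+\phi_{XY}m .$$
By (2.1), $\dot I_\phi$ is the value on $(\dot X,\dot Y)$ of the one-form
$$\omega_\phi=U_X(X\,d\phi_X-\phi_X\,dX)+U_Y(Y\,d\phi_Y-\phi_Y\,dY),$$
and
$$d\omega_\phi=\big[(\phi_X(0)-\phi_Y(0))f+\phi_{XY}\,g\big]\,dX\wedge dY. \tag{2.2}$$

The even and odd parts of an integral are integrals. The leading part $K$ of an integral is conserved by the free flow $U=0$. Expanding this condition in $T_1,T_2$ gives a chain of flat Killing equations, so the coefficients of $K$ are polynomials.

Thus $K$ is a seminvariant of the two quadratics $X+\dot X\xi+T_1\xi^2$ and $Y+\dot Y\xi+T_2\xi^2$. The seminvariants of two binary quadratics are generated by the leading coefficients of the two forms, their three invariants, and the leading coefficient of their Jacobian [11]. Hence $K$ is a polynomial in
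$$(I_1,\dots,I_5)=(T_1,T_2,\alpha,\beta,m)\qquad\text{and}\qquad \Omega=\dot XT_2-\dot YT_1 .$$
After subtracting trivial integrals, we may assume that $K$ is not a polynomial in $T_1+T_2,\alpha,\beta$.

There are no integrals of order one. At order two, $K=I_\phi$ extends to an integral exactly when $d\omega_\phi=0$, which is condition (a). At order three, $G=\Omega+\chi_1\dot X+\chi_2\dot Y$. The coefficients of $T_1$ and $\dot X^2$ in $\dot G$ give $\chi_1=-YU_Y$ and $\partial_X\chi_1=0$, so $f=0$.

It remains to treat $K=\frac12\sum K_{ab}I_aI_b$ with constant symmetric $K_{ab}$. Define polynomials $\phi,\theta$, not both zero, by
$$I_\phi=(\partial_{T_1}-\partial_{T_2})K,\qquad I_\theta=\partial_mK .$$
The symmetry of $K_{ab}$ gives
$$\phi_{XY}=\theta_X(0)-\theta_Y(0). \tag{2.3}$$
Put
$$\psi=\psi_1dX+\psi_2dY=f\,d\phi+g\,d\theta,\qquad \psi_0=X\psi_1+Y\psi_2,$$
$$\rho=\tfrac13\big[(\psi_1-\psi_2)\sigma+\psi_0\,dR\big],\qquad \tau=\tfrac13(\psi_1dX-\psi_2dY),$$
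and write $\langle\xi,dU\rangle=X\xi_1U_X+Y\xi_2U_Y$ for a one-form $\xi$.

**Proposition 2.** *The form $K$ is the leading part of an integral if and only if*
$$\tfrac12(\partial_i\psi_j+\partial_j\psi_i)=-\tfrac32\,(f\,\partial_i\partial_j\phi+g\,\partial_i\partial_j\theta) \tag{2.4}$$
*and there are functions $\bar w,\bar s$ such that*
$$d\bar w=\rho-\omega_\phi,\qquad d\bar s=\tau-\omega_\theta,\qquad f\bar w+g\bar s+\langle\psi,dU\rangle=0. \tag{2.5}$$

*Proof.* Write $G=K+\sum W_aI_a+W_0$ with functions $W_a(X,Y)$, and let $\omega_a$ be the one-form attached to $I_a$. The third-order part of $\dot G=0$ is
$$\sum_a I_a\Big(dW_a+\sum_b K_{ab}\,\omega_b\Big)(\dot X,\dot Y)=0 .$$
The ten products $I_a\dot X$, $I_a\dot Y$ span the eight-dimensional space of polynomials of order three, so there are exactly two relations among them. These are $\sum I_a\rho_a(\dot X,\dot Y)=0$, where $\psi_1,\psi_2$ are for the moment arbitrary and
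$$\rho_1=\tfrac13(\psi_1\sigma+\psi_0dY),\quad \rho_2=\tfrac13(\psi_2\sigma-\psi_0dX),\quad \rho_3=-\tfrac23\psi_1dY,\quad \rho_4=\tfrac23\psi_2dX,\quad \rho_5=\tau .$$
Therefore $dW_a=\rho_a-\sum_bK_{ab}\omega_b$.

By (2.2), these equations are compatible exactly when $\sum I_a\,d\rho_a=(fI_\phi+gI_\theta)\,dX\wedge dY$. The components $a=3,4,5$ are (2.4). Given these, the components $a=1,2$ say that $\psi=f\,d\phi+g\,d\theta$.

The first-order part of $\dot G=0$ is $dW_0=-\sum W_a\omega_a$. We have $\sum K_{ab}\,\omega_b\wedge\omega_a=0$ and $\sum\rho_a\wedge\omega_a=\langle\psi,dU\rangle\,dX\wedge dY$. So its compatibility condition is (2.5) with $\bar w=W_1-W_2$ and $\bar s=W_5$. ∎

A second form of (2.5) is often more convenient. Let
$$M=\begin{pmatrix}M_1&Xf\\ Yf&M_2\end{pmatrix},\qquad M_1=(XU)_{XX},\quad M_2=(YU)_{YY},$$
act on one-forms written as rows. Then $d\langle d\phi,dU\rangle-\omega_\phi=d\phi\,M$. For $w=\bar w+\langle d\phi,dU\rangle$ and $s=\bar s+\langle d\theta,dU\rangle$, equations (2.5) become
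$$dw=\rho+d\phi\,M,\qquad ds=\tau+d\theta\,M,\qquad fw+gs=0. \tag{2.6}$$
We are free to multiply $K$ or $U$ by a constant.

The following identities hold for every $U$:
$$M_1-M_2=g+Sf,\qquad \partial_YM_1=2f+Xf_X,\qquad \partial_XM_2=2f+Yf_Y, \tag{2.7}$$
$$g_{XY}=(\mathcal E+4)(f_X-f_Y). \tag{2.8}$$
They show that $U$ is recovered from $f,g$ by quadratures, up to inessential terms and a multiple of $R$.

Since $f\rho+g\tau=\frac13\psi(2M-\operatorname{tr}M)$, differentiating the last equation in (2.6) gives
$$w\,df+s\,dg+\tfrac13\,\psi\,(5M-\operatorname{tr}M)=0. \tag{2.9}$$
Suppose that $\psi=p(u)\,du$ with $u=k_1X+k_2Y+c$. Put $\partial=k_1\partial_Y-k_2\partial_X$. The wedge product of (2.9) with $du$ is
$$w\,\partial f+s\,\partial g=\tfrac53\,p\,f^*,\qquad f^*=k_1k_2\,g-(k_1-k_2)(k_1X+k_2Y)f. \tag{2.10}$$
Substitution in (2.8) also shows:
$$\text{if }\ k_1k_2(k_1-k_2)\ne0,\quad f=f(u),\quad f^*=0,\ \text{ then } f \text{ is constant.} \tag{2.11}$$

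**From now on $f$ and $g$ are linearly independent.**

## 3. Proportional polynomials $\phi$ and $\theta$

**Proposition 3.** *If $\phi$ and $\theta$ are linearly dependent, the solutions belong to the families $U_I$ and $U_{II}$, and both families occur.*

*Proof.* Write $(\phi,\theta)=(\lambda_1,\lambda_2)\chi$ and $h=\lambda_1f+\lambda_2g\neq0$. Equation (2.4) becomes $dh\cdot d\chi=-\frac52h\,d^2\chi$, where the dot is the symmetric product and $d^2\chi$ is the Hessian form. If $d^2\chi\ne0$, then $d\chi$ divides this constant form and so has a constant direction. After scaling, there are two possibilities:
$$\chi=u,\ \ h=\text{const};\qquad\text{or}\qquad \chi=\tfrac12u^2,\ \ h=u^{-5/2}.$$
In both, $\psi=p(u)\,du$. We normalize $p=1$ or $p=u^{-3/2}$, except in Case 1.

*Case 1: $\theta=0$, $\phi=k_1X+k_2Y$.* Scale $U$ so that $U=6XY+A(X)+B(Y)$, and put $a=(XA)'$, $b=(YB)'$. Then
$$g=18(Y-X)+a'-b',\qquad s=2k_1X-2k_2Y+C_2,$$
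$$w=k_1(a+X^2)+k_2(b+Y^2)+10(k_1+k_2)XY+C_1 .$$
Applying $\partial_X\partial_Y$ to $6w+gs=0$ gives $k_2a''+k_1b''=48(k_1+k_2)$.

If $k_1k_2\neq0$, then $a''$ and $b''$ are constant. The coefficients of $X^2$ and $Y^2$ give $a''=b''=6$, so $k_1=-k_2$. The linear terms can then be cancelled by a choice of $C_2$ exactly when $a'(0)=b'(0)$. This is $U_I$.

Otherwise we may take $k_1=0$, $k_2=-1$. Then $a'=48X+a_1$, the terms containing $X$ give $C_2=0$, and what remains is
$$Yb'+3b=15Y^2+a_1Y+\text{const}.$$
Thus $b=3Y^2+\frac14a_1Y+\text{const}+\text{const}\cdot Y^{-3}$. This is $U_{II}$.

*Case 2: $\theta=0$, $\phi=u^2/2$.* By (2.3) we may take $u=Y+c$. Then $f=u^{-5/2}$ and $s=\frac23u^{-1/2}+C_2$, and (2.10) gives $g_X=-\frac53Yu^{-4}/s$. As $Y\to\infty$, the left side of (2.8) is $\simeq\frac{25}4Y^{-7/2}$ if $C_2=0$, and $O(Y^{-4})$ otherwise. The right side is $\simeq\frac54Y^{-7/2}$, a contradiction.

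*Case 3: $\theta=\chi$, $\phi=-e\chi$, $h=g-ef$.* Put $z=w+es$ and $\mu=ek_1k_2-(k_1-k_2)(k_1X+k_2Y)$. Then
$$dz=\rho+e\tau,\quad fz+hs=0,\quad f^*=k_1k_2h+\mu f,\quad \partial z=-\tfrac23p\mu,\quad z\,\partial f=\tfrac53pf^* .$$

Suppose first that $\mu\equiv0$. Then $e=0$, and we may take $k_1=k_2=1$. Now $z=\frac13\int pR\,dR$ and $\partial f=\frac53ph/z$, and (2.8) reads
$$h''=-(4+R\,\partial_R)\,\partial f .$$
As $R\to\infty$, the two sides behave as $0$ and $-20R^{-2}$ for $\chi=u$. For $\chi=u^2/2$ they behave as $\frac{35}4R^{-9/2}$ and $\frac54R^{-9/2}$. Both cases are impossible.

Now let $\mu\not\equiv0$. Then $z$ is a nonconstant affine function on a generic line $u=\text{const}$, and $f^*=C(u)z^{-5/2}$. In the coordinates $(u,z)$, the functions $f,g,s,w$ are therefore Laurent polynomials in $z^{1/2}$. So is $M$, by (2.6) and (2.7).

For fixed $h,\psi,z$ our equations are linear in these unknowns, with coefficients polynomial in $z$. Discarding half-integer powers of $z$ therefore gives a solution of the same equations with $f^*=0$. We show that no such solution exists.

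- Let $k_1k_2(k_1-k_2)\ne0$. Then (2.3) forces $\chi=u^2/2$ and $\mu=-(k_1-k_2)u$. So $f$ is a nonzero multiple of $u^{-7/2}$, contrary to (2.11).
- Let $k_1k_2=0$. By (2.3) we may take $\chi=Y^2/2$. Then $f=s=0$ and $g=Y^{-5/2}$. The $dY$-component of $ds$ gives $YM_1=\frac43Y^{-3/2}$, contrary to $\partial_YM_1=0$.
- Let $k_1=k_2=1$ and $e\ne0$. Then (2.3) forces $\chi=u$, so $g=w=0$ and $f=-1/e$. The $dX$-component of $dw$ gives $\frac13R=e(M_1+Yf)$. Its $Y$-derivative is $\frac13=-3$, which is false. ∎

## 4. Independent polynomials $\phi$ and $\theta$

### 4.1. Normal forms

Choose any basis $\phi_1,\phi_2$ of the span of $\phi,\theta$, and write $\psi=f_1d\phi_1+f_2d\phi_2$. The pair $f_1,f_2$ is an invertible constant linear transform of $f,g$. Equation (2.4) keeps its form in any affine coordinates $u,v$.

**Proposition 4.** *In suitable affine coordinates, every solution of (2.4) with independent $f_1,f_2$ occurs in the following table.*

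| Row | $\phi_1$ | $\phi_2$ | $f_1$ | $f_2$ |
|---|---|---|---|---|
| 1 | $u$ | $v$ | $c_1+c_3v$ | $c_2-c_3u$ |
| 2 | $u$ | $\frac12u^2+v$ | $c_3-c_2v-\frac52c_1u-\frac74c_2u^2$ | $c_1+c_2u$ |
| 3 | $u$ | $\frac12u^2$ | $A(u)+\frac23uA'(u)$ | $-\frac23A'(u)$ |
| 4 | $u$ | $uv$ | $c_3-5c_1v-c_2vu^{-4}$ | $c_1+c_2u^{-4}$ |
| 5 | $u$ | $\frac12v^2$ | $c_3+2c_2v^{-1/2}$ | $(c_1+c_2u)v^{-5/2}$ |
| 6 | $\frac12u^2$ | $\frac12v^2$ | $u^{-5/2}(c_1+c_3v^{-1/2})$ | $v^{-5/2}(c_2-c_3u^{-1/2})$ |
| 7 | $\frac12(u+b)^2$ | $uv$ | $c_3(u+b)^{-5/2}-\dfrac{v\,(u\Gamma)'}{u^4(u+b)}$ | $u^{-4}\Gamma$ |

*Here $\Gamma=c_1(u+2b)+c_2(u^2+8bu+8b^2)(u+b)^{-1/2}$.*

*Proof.* We distinguish cases by the dimension of the span of the two Hessians and complete squares. Dimension zero gives row 1. Dimension one gives rows 2–4 or $\big(u,\frac12(v^2+bu^2)\big)$. Dimension two gives $\big(\frac12u^2+b_1v,\frac12v^2+b_2u\big)$ or $\big(\frac12(u+b)^2+b_1v,\,uv\big)$.

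For $\psi=A\,du+B\,dv$, equation (2.4) reads
$$A_u=-\tfrac32\sum f_i\phi_{i,uu},\qquad B_v=-\tfrac32\sum f_i\phi_{i,vv},\qquad A_v+B_u=-3\sum f_i\phi_{i,uv}.$$

*Rows 1–4.* Row 1 is the Killing equation. In row 2 we have $B=f_2(u)$, $A_v=-B'$ and $A_u=-\frac32B$. In row 3 we have $B=0$ and $A_v=0$. In row 4 we have $B=uf_2(u)$, $A_u=0$ and $A_v=-B'-3B/u$. These equations integrate to the stated formulas.

*The pair $\big(u,\frac12(v^2+bu^2)\big)$.* The last two equations give $B=v^{-3/2}C(u)$ and $A=2v^{-1/2}C'+h(u)$. The first gives $bC=0$ and $C''=h'=0$. Since $f_2\ne0$, this is row 5.

*The pair $\big(\frac12u^2+b_1v,\frac12v^2+b_2u\big)$.* If $b_1=b_2=0$, then $u^{3/2}A$ depends only on $v$ and $v^{3/2}B$ only on $u$. The third equation then gives row 6.

In general, $A=F_u$, $B=-F_v$, $f_1=-\frac23F_{uu}$ and $f_2=\frac23F_{vv}$, where $F$ is annihilated by
$$L_1=u\partial_u^2+\tfrac32\partial_u-b_2\partial_v^2,\qquad L_2=v\partial_v^2+\tfrac32\partial_v-b_1\partial_u^2 .$$
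Apply to $F$, in turn, the operators $[L_1,L_2]$, $\ \partial_vL_1-\partial_uL_2$ and $b_1v\,\partial_uL_1-b_2u\,\partial_vL_2$. This gives
$$b_1F_{uuu}=b_2F_{vvv},\qquad uF_{uuv}=vF_{uvv},\qquad b_1vf_1+b_2uf_2=0 .$$
If exactly one $b_i$ is nonzero, one of the $f_i$ vanishes. If both are nonzero, then $f_1=b_2uh$ and $f_2=-b_1vh$, where
$$\frac{h_u}{h}=-\frac{7u}{2(u^2-b_1v)},\qquad \frac{h_v}{h}=-\frac{7v}{2(v^2-b_2u)} .$$
These two equations are incompatible.

*The pair $\big(\frac12(u+b)^2+b_1v,\,uv\big)$.* Here $B=B(u)$. If $b_1\neq0$, scale it to $1$ and put $J=u(u+b)-v$, so that $A=(u+b)B-Jf_2$. The third equation gives $f_2=-\frac14B'+h(u)J^{-4}$. The first then gives $h=0$, $B''=0$ and $\frac52B+(\frac{15}8u+\frac54b)B'=0$. Hence $B=0$ and $\psi=0$, which forces $f_1=f_2=0$.

If $b_1=0$, put $B=u^{-3}\Gamma$. Then $A=c_3(u+b)^{-3/2}-u^{-3}\Gamma'v$, where
$$u(u+b)\Gamma''-(\tfrac32u+3b)\Gamma'+\tfrac32\Gamma=0 .$$
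This is row 7. ∎

In row 3, equation (2.10) gives $f^*=0$. Independence of $f,g$ then forces $k_1k_2(k_1-k_2)\ne0$. By (2.11), $f$ is constant and $g$ is affine.

Consequently, either $f$ and $g$ are polynomials, or they have a singularity of order $\frac52$, $\frac72$ or $4$ along a line. The singular lines are:

- $u=0$ in row 4, when $c_2\neq0$;
- $v=0$ in row 5;
- both $u=0$ and $v=0$ in row 6;
- $u=0$ in row 7 (on at least one branch), and also $u+b=0$ unless $c_2=c_3=0$.

All remaining unknowns are obtained by quadratures. They continue analytically to a generic point of such a line and have expansions there in half-integer powers, possibly with logarithms in the less singular terms.

### 4.2. Position of the singular lines

**Proposition 5.** *Every singular line is one of $X=0$, $Y=0$, $R=0$. If $R=0$ is singular, then $\phi$ is a nonzero multiple of $R^2$.*

*Proof.* Let $t=k_1X+k_2Y+c=0$ be a singular line other than $X=0$ and $Y=0$. Near it,
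$$U\simeq U_0t^\nu,\qquad (f,g)\simeq(\lambda_1,\lambda_2)U_{tt},\qquad (\lambda_1,\lambda_2)=\big(k_1k_2,\,-c(k_1-k_2)\big)\ne0,$$
with $\nu<0$.

By (2.4), $\psi=O(t^{\nu-1})$. Hence the differential of $\chi=\lambda_1\phi+\lambda_2\theta$ vanishes on the line, and $\chi=\frac12\kappa t^2$ with $\kappa\ne0$. For $t=R$ this is the second assertion.

Equation (2.4) now gives $\psi\simeq-\frac32\kappa U_t\,dt$. With $\gamma=k_1^2X+k_2^2Y$ we obtain
$$\lambda_1\rho+\lambda_2\tau\simeq-\tfrac12\kappa\gamma U_t\,dt,\qquad \omega_\chi\simeq\kappa\gamma U_t\,dt,\qquad \lambda_1\bar w+\lambda_2\bar s\simeq-\tfrac32\kappa\gamma U .$$
Also $\bar w,\bar s=O(t^\nu)$. The leading term of the last equation in (2.5) is therefore
$$-\tfrac32\kappa\gamma\,(UU_{tt}+U_t^2)\simeq-\tfrac32\kappa\gamma\,\nu(2\nu-1)\,U_0^2\,t^{2\nu-2}.$$
Since $\nu<0$, the function $\gamma$ must vanish on the line. Among the lines considered, this happens only for $R=0$. ∎

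No two of the three lines are parallel. So in row 7 either $b=0$ or $c_2=c_3=0$.

### 4.3. The line $R=0$

**Proposition 6.** *If $R=0$ is singular, then $U$ belongs to the family $U_{VII}$.*

*Proof.* Normalize $\phi=R^2$. By (2.3), the linear part of $\theta$ is not a multiple of $R$. This excludes three rows:

- in row 4 the span does not contain $R^2$;
- in row 6 all linear parts vanish;
- in row 7 the span contains $R^2$ only if $b=0$, and then all linear parts are multiples of $R$.

Thus we are in row 5, with $\theta=S+\mu R+\frac12\lambda R^2$, $f_1=g$ and $f_2=2f+\lambda g$. Integration gives
$$U=S(a+bR^{-1/2})+B(R),\qquad g=4a+3bR^{-1/2}\neq0,\qquad f=\tfrac34bSR^{-5/2}+B'',$$
$$B=cR^{-1/2}-3b\mu R^{1/2}-\lambda(2bR^{3/2}+aR^2)+(\epsilon-\tfrac53a\mu)R .$$

For any potential, put $\Phi=(1+\mathcal E)U$ and write $\psi=\psi_RdR+\psi_SdS$. Then
$$dR\,M=d\Phi,\qquad \Phi_S=\tfrac12g,\qquad dS\,M=\Phi_RdS+\tfrac12g\,dR+f(S\,dR-R\,dS),$$
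$$\tau=\tfrac13(\psi_RdS+\psi_SdR),\qquad \rho=\tfrac13\big[\psi_S(2S\,dR-R\,dS)+R\psi_RdR\big]. \tag{4.1}$$
From (2.6) we obtain
$$w=\tfrac23RgS-\tfrac23\mu R^2g+2\epsilon R^2-\lambda(6bR^{5/2}+4aR^3)+C_1,$$
$$s=-\tfrac12bR^{-3/2}S^2+\big[2\epsilon-\tfrac12cR^{-3/2}-\lambda(\tfrac92bR^{1/2}+2aR)\big]S+s_0(R),$$
where $s_0'=\frac56g+(\mu+\lambda R)(RB)''$.

In $fw+gs$ the terms with $S^2$ cancel. The coefficient of $S$ is
$$\epsilon\,(8a+\tfrac{15}2bR^{-1/2})-\lambda\,(\tfrac{40}3a^2R+35abR^{1/2}+21b^2)+\tfrac34bC_1R^{-5/2}.$$
Since $(a,b)\ne(0,0)$, we get $\lambda=\epsilon=0$. The term free of $S$ is then
$$g\big[(1-\mu^2)(5bR^{1/2}+\tfrac{10}3aR)+C_2\big]+C_1B''.$$
Its behaviour as $R\to\infty$ forces $\mu=\pm1$. The value $\mu=-1$ gives $U_{VII}$ with rescaled constants, and $\mu=1$ gives its mirror image. Conversely, these potentials satisfy (2.6) with $C_1=C_2=0$. ∎

### 4.4. The line $Y=0$

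**Proposition 7.** *Suppose that $Y=0$ is singular and $R=0$ is not. Then $U$ belongs to the family $U_V$ or $U_{VI}$.*

*Proof.* A term $U_0(X)Y^\nu$ of the potential contributes
$$(f,g)\simeq\nu Y^{\nu-1}\big(U_0',\,-XU_0'-(\nu+1)U_0\big). \tag{4.2}$$
In rows 4, 5 and 7 the leading coefficients of $f$ and $g$ are polynomials in $X$, and hence so is $U_0$. If $\nu$ is not an integer, the leading term of $g-ef$ cannot cancel for any constant $e$. Indeed, cancellation would require
$$(X+e)U_0'=-(\nu+1)U_0, \tag{4.3}$$
which has no nonzero polynomial solution.

*Row 6.* Here $\{u,v\}=\{X,Y\}$. The part of (2.8) coming from terms of degree $-3$ gives $c_3=0$. The remaining part gives $f=0$, which is excluded.

*Row 5.* Here $v=Y$ and $\nu=-\frac32$, and $f_1$ is less singular than $f_2$. By (4.3), $f_1$ is a multiple of $f$. Then (4.2) shows that $U_0$ is constant. So $c_2=0$, $f$ is constant, and $\theta=\frac12\kappa Y^2$.

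We have $M_2\simeq-g$ and $s_Y\simeq-\frac43\kappa Yg$. Thus $gs$ has exact order $Y^{-3}$, whereas $fw=O(Y^{-3/2})$. This contradicts (2.6).

*Row 7 with $b=0$.* Here $u=Y$ and $v=X+v_1Y+e$. By (2.3), $f_2$ is a multiple of $g-ef$. Consider the half-integer powers of $Y$, which satisfy the linear relation (4.2) separately. Their leading term occurs in $f_1$ and not in $f_2$, contrary to (4.3). Hence $c_2=c_3=0$ in this case as well.

*The remaining cases* are row 4, with $u=Y$ and $v=X+v_1Y$, and row 7, with $u=Y$, $v=X+v_1Y+e$ and $c_2=c_3=0$. In both, $\nu=-3$ and $\psi\simeq Y^{-3}(\pi_1dX+\pi_2dY)$. Up to a nonzero factor,
$$(\pi_1,\pi_2)=(1,v_1)\ \text{ in row 4},\qquad (\pi_1,\pi_2)=(2b,\ 2bv_1-X-e)\ \text{ in row 7}.$$

Write $\phi=Y\ell_1(X)+O(Y^2)$ and $\theta=Y\ell_2(X)+O(Y^2)$. The $dY$-components of (2.5) give
$$\bar w=\ell_1U+\big[\tfrac12XU_0'\ell_1'+\tfrac16X(\pi_2-2\pi_1)\big]Y^{-2}+o(Y^{-2}),$$
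$$\bar s=\ell_2U+\big[\tfrac12XU_0'\ell_2'+\tfrac16\pi_2\big]Y^{-2}+o(Y^{-2}).$$
From the definition of $\psi$, (2.4) and (4.2) we have
$$f\ell_1'+g\ell_2'\simeq\pi_1Y^{-4},\quad f\ell_1+g\ell_2\simeq-\pi_2Y^{-3},\quad f\simeq-3U_0'Y^{-4},\quad Xf+g\simeq-6U_0Y^{-4}.$$
The coefficient of $Y^{-6}$ in the last equation of (2.5) now yields
$$XU_0'\pi_1=2U_0\pi_2 .$$

In row 7 the right side has higher degree than the left, so this row is impossible. In row 4, $U_0$ is a multiple of $X^{2v_1}$. The leading coefficients of $f,g$ must span the same space as those of $f_1,f_2$, namely $\langle1,X\rangle$. By (4.2) this forces $v_1=\frac12$. Comparing the leading coefficients gives, up to a common factor,
$$\theta=Y,\qquad \phi=-XY-\tfrac12Y^2 .$$

The solutions in row 4 are then exactly $U=U_V+aR$, with
$$f=12a_1-12a_5Y^{-4},\qquad g=(2X+Y)(30a_1-6a_5Y^{-4})+6a_2 .$$
Integration of (2.6) gives
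$$w=-\tfrac23XYg-aY(2X+Y)+C_1,\qquad s=\tfrac23XYf+2aY+C_2,$$
so that
$$fw+gs=12aY\big[4a_1(2X+Y)+a_2\big]+C_1f+C_2g. \tag{4.4}$$
Since $a_5\ne0$, this vanishes exactly when $C_1=C_2=0$ and either $a=0$ or $a_1=a_2=0$. These are $U_V$ and $U_{VI}$. ∎

Formula (4.4) holds for all parameter values, so it also proves that both families have quartic integrals.

### 4.5. Polynomial solutions

**Proposition 8.** *If $f$ and $g$ are polynomials, then $U$ belongs to the family $U_V$.*

*Proof.* Up to inessential terms, $U$ is a polynomial.

*Case 1: $f$ is constant.* By the table and the remark on row 3, $g$ is affine. Thus $U=aX^2+bXY+cY^2+\text{linear terms}$ with $b\ne0$. The linear part of $g$ is
$$\ell=3(2a-b)X+3(b-2c)Y\ne0 .$$
Write (2.4) as $dg\cdot d\theta=-\frac52(b\,d^2\phi+g\,d^2\theta)$ and evaluate it on the Euler vector field. This shows that $\theta=\theta_1X+\theta_2Y$ and that the quadratic part of $\phi$ is $-\ell\theta/(5b)$. Condition (2.3) becomes
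$$\theta_1(4b-3c)=\theta_2(4b-3a).$$

By Euler's formula, the terms of top degree are
$$\psi\simeq\tfrac15(4\ell\,d\theta-\theta\,d\ell),\qquad \bar w\simeq\tfrac1{15}\ell\theta R,\qquad \bar s\simeq\tfrac16(X\psi_1-Y\psi_2)+\tfrac12\langle d\theta,dU\rangle .$$
The cubic part of the last equation in (2.5) is
$$\tfrac7{30}\,\ell\,\Big\{\theta_1(12a-b)X^2+2\big[\theta_1(4b-3c)+\theta_2(4b-3a)\big]XY+\theta_2(12c-b)Y^2\Big\}=0 .$$
Up to the exchange $X\leftrightarrow Y$ we may assume $\theta_2\ne0$. Then $a:b:c=16:12:1$ and $\theta_1=0$.

After scaling, $U=U_V+a'R$ with $a_1=1$ and $a_5=0$. Moreover $\theta=Y$ and $\phi=-XY-\frac12Y^2+\kappa_1X+\kappa_2Y$. Compared with Section 4.4, the linear part of $\phi$ adds $4(\kappa_1X-\kappa_2Y)$ to $s$. It adds
$$2(\kappa_1X+\kappa_2Y)R+\kappa_1(48X^2+18XY)+\kappa_2(18XY+3Y^2)$$
to the quadratic part of $w$. By (4.4), the quadratic part of $fw+gs$ is
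$$840\kappa_1X^2+(360\kappa_1+96a')XY+(48a'-60\kappa_2)Y^2 .$$
Hence $a'=0$.

*Case 2: $f$ is not constant.* Suppose first that $\deg g>\deg f$. This can happen only in row 2 with $c_2\neq0$, where $f_2=\kappa f$ and $\theta=\kappa'u$ with $\kappa\kappa'\ne0$. For $du=k_1dX+k_2dY$, equations (2.3) and (2.8) give
$$\kappa k_1k_2=\kappa'(k_1-k_2),\qquad -\tfrac72\kappa k_1k_2=4\kappa'(k_1-k_2).$$
So $du=0$, which is absurd.

Therefore $\deg g\le\deg f$. After scaling, the top part of $U$ is $R^j$ with $j=3$ or $4$. For a one-form $\xi$,
$$f\simeq j(j-1)R^{j-2},\qquad \xi M\simeq2jR^{j-1}\xi+j(j-1)R^{j-2}(X\xi_1+Y\xi_2)\,dR .$$
We exclude the three possible rows.

*Row 4.* Here $j=3$ and we may take $dv=dR$, so $f$ and $g$ depend only on $R$. The wedge product of (2.9) with $dR$ has leading term $4R^2\,dR\wedge\psi\simeq-16c_1R^3\,dR\wedge du$, which is nonzero.

*Row 1.* By (2.3) we may take $\theta=R$ and $\phi=\kappa S+\kappa'R$ with $\kappa\ne0$. Then $f=6R+\text{const}$ and $g=-6\phi+\text{const}$. Formulas (4.1) give $s_{SS}=\frac56g_S=-5\kappa\neq0$. But $fw+gs=0$ forces $s$ to vanish on the line $f=0$, which is a line $R=\text{const}$. This is a contradiction.

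*Row 2.* Here we may take $du=dR$. By (2.3) we may also take $\theta=\phi_2$ and $\phi=\epsilon\theta+\kappa R$ with $\kappa\neq0$. Put $z=w-\epsilon s$. Then $f_1=\kappa f$ and $fz+f_2s=0$. The table gives
$$\psi\simeq pR^{j-2}dR,\qquad f_2\simeq-\tfrac23(j-2)pR^{j-3},\qquad p=\frac{3\kappa j(j-1)}{2j-1}.$$
From (2.6) we get $z\simeq\big(\frac p{3j}+\kappa(j+1)\big)R^j$ and $s\simeq jR^{j+1}$. Hence
$$fz+f_2s\simeq\tfrac23(3j-1)\,p\,R^{2j-2}\neq0,$$
again a contradiction. ∎

Propositions 3–8 cover all solutions with independent $f,g$. This completes the proof of Proposition 1.

## 5. Examples in low dimensions

The integrals $G_{VI}$ and $G_{VII}$ exist for all $n_1,n_2\ge1$. Their leading parts are independent of $T_1+T_2,\alpha,\beta$. They also commute with the $n-2$ integrals $\sum_{i<j\le r}(q_ip_j-q_jp_i)^2$ formed within each of the two blocks. So these systems are Liouville integrable in every $\mathbb E^n$, $n\geq2$.

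### 5.1. The plane $\mathbb E^2$

For $n_1=n_2=1$ and $L=xp_y-yp_x$,
$$H_{VI}=p_x^2+p_y^2+a(x^2+y^2)+b\,\frac{4x^2+y^2}{y^6},$$
$$G_{VI}=\left(p_yL+\frac{2bx(2x^2+y^2)}{y^6}\right)^2+ay^2L^2+\frac{4abx^2(x^2+y^2)}{y^4}.$$
We do not know of an earlier occurrence of this system with $ab\neq0$. We cannot exclude that it is a limit of one of the multi-parameter families in [10].

The family $U_{VII}$ has a known origin. Put $x=\xi^2-\eta^2$, $y=2\xi\eta$, and multiply $H-E$ by $\xi^2+\eta^2$. The potential becomes a combination of a constant and
$$\xi^6+\eta^6,\quad \xi^4+\eta^4,\quad \xi^2+\eta^2,\quad \xi^{-2}+\eta^{-2},\quad (\xi-\eta)^{-2}+(\xi+\eta)^{-2},$$
where the last two come from the inessential terms. This is the two-particle rational system of Inozemtsev and Meshcheryakov [12]. The integrability of $U_{VII}$ therefore also follows from coupling constant metamorphosis [13]. What we add for this family is its place in the classification and the invariant form of its integral.

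### 5.2. Three-dimensional space $\mathbb E^3$

For $X=q_1^2+q_2^2$ and $Y=q_3^2$,
$$H_{VI}=\sum_{i=1}^3p_i^2+a(q_1^2+q_2^2+q_3^2)+b\,\frac{4q_1^2+4q_2^2+q_3^2}{q_3^6}+\frac{a_3}{q_1^2+q_2^2}+\frac{a_4}{q_3^2}.$$
At $a=a_3=a_4=0$ this is the superintegrable system discussed in [1, 2]. It thus remains integrable in an isotropic harmonic field, and not only in the anisotropic field $4X+Y$ of [1]. By Proposition 1, when both fields are present and $b\ne0$, equations (2.1) have no nontrivial integral of order at most four.

In the same variables, $U_{VII}$ with $b=0$ is an integrable case of the generalized van der Waals problem [14].

## 6. Conclusion

We have found all solutions of the equation $\{H,G\}_\Pi=0$ of [1] in which $G$ has order at most four in momenta. Apart from separable potentials, they form nine families: the five of [1], together with $U_{VI}$, $U_{VII}$ and their mirror images.

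The completeness statement concerns invariant integrals and $n_1,n_2\ge2$. When one block is one-dimensional, the corresponding Casimir function vanishes identically, and further integrable potentials exist, such as those separable in parabolic coordinates. We have not treated integrals of order higher than four. A natural next problem is to find the analogue of Proposition 2 on spheres and hyperbolic spaces.

## References

1. A. V. Tsiganov, *Rotations and integrability*, arXiv:2305.12370.
2. A. V. Tsiganov, *On integrable systems outside Nijenhuis and Haantjes geometry*, arXiv:2102.10272.
3. A. P. Fordy, P. P. Kulish, *Nonlinear Schrödinger equations and simple Lie algebras*, Commun. Math. Phys. 89 (1983), 427.
4. B. Grammaticos, B. Dorizzi, A. Ramani, J. Hietarinta, *Extending integrable Hamiltonian systems from 2 to N dimensions*, Phys. Lett. A 109 (1985), 81.
5. B. Dorizzi, B. Grammaticos, J. Hietarinta, A. Ramani, F. Schwarz, *New integrable three-dimensional quartic potentials*, Phys. Lett. A 116 (1986), 432.
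6. J. Hietarinta, *Direct methods for the search of the second invariant*, Phys. Rep. 147 (1987), 87.
7. K. Nakagawa, H. Yoshida, *A list of all integrable 2D homogeneous polynomial potentials with a polynomial integral of order at most 4 in the momenta*, arXiv:nlin/0108051.
8. A. M. Escobar-Ruiz, J. C. López Vieyra, P. Winternitz, *Fourth order superintegrable systems separating in polar coordinates. I. Exotic potentials*, arXiv:1706.08655.
9. M. Karlovini, G. Pucacco, K. Rosquist, L. Samuelsson, *A unified treatment of quartic invariants at fixed and arbitrary energy*, J. Math. Phys. 43 (2002), 4041.
10. H. M. Yehia, A. M. Hussein, *New families of integrable two-dimensional systems with quartic second integrals*, arXiv:1308.1442.
11. J. H. Grace, A. Young, *The Algebra of Invariants*, Cambridge University Press, 1903.
12. V. I. Inozemtsev, D. V. Meshcheryakov, *Extension of the class of integrable dynamical systems connected with semisimple Lie algebras*, Lett. Math. Phys. 9 (1985), 13.
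13. J. Hietarinta, B. Grammaticos, B. Dorizzi, A. Ramani, *Coupling-constant metamorphosis and duality between integrable Hamiltonian systems*, Phys. Rev. Lett. 53 (1984), 1707.
14. K. Ganesan, M. Lakshmanan, *Dynamics of atomic hydrogen in a generalized van der Waals potential*, Phys. Rev. A 42 (1990), 3940.
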